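# The finite criterion for difference Gröbner bases under arbitrary orderings, with optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** La Scala's finite Σ-criterion certifies a difference Gröbner basis of order $d$ using shifts of degree at most $2d$, provided the monomial ordering is compatible with the order function. We remove this hypothesis and determine the growth of the best possible bound. For $r$ shifts and $n$ unknowns, it lies at level $\omega^r\cdot\Theta_r(n)$ of the fast-growing hierarchy. If compatibility holds only within each of $\ell$ blocks of unknowns, as for the usual elimination orderings, the optimal bound is exactly $(\ell+1)d$. We also show that recognizing difference Gröbner bases is $\mathbf F_{\omega^{r+1}}$-complete.

## 1. Introduction

### Setting

Let $K$ be a field, $X$ a set of $n\ge1$ unknowns, and $\Sigma=\mathbb N^r$ with $r\geq 1$. Put
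$$P=K[x(p):x\in X,\ p\in\Sigma],\qquad \sigma^q x(p)=x(p+q).$$
The *order* of $x(p)$ is $|p|=p_1+\dots+p_r$. The order of a polynomial is the largest order of its variables, and its *size* is the maximum of its order and its degree. For a finite set of polynomials we take maxima.

A *Σ-ordering* is a monomial well-ordering $\prec$ preserved by all shifts. It satisfies $v\preceq\sigma^pv$ for every monomial $v$. It is *order-compatible* if $\operatorname{ord}v<\operatorname{ord}v'$ implies $v\prec v'$.

A set $G$ of nonzero polynomials is a *Gröbner Σ-basis* if the set $\Sigma G$ of all its shifts is a Gröbner basis. Write $\Sigma_NG=\{\sigma^pg:g\in G,\ |p|\le N\}$. A *Gröbner representation* of $f$ over a set $H$ is an expression $f=\sum f_ih_i$ with $h_i\in H$ and $\operatorname{lm}(f_ih_i)\preceq\operatorname{lm}f$. Zero has the empty representation.

The *critical S-polynomials* of $G$ are the $\operatorname{spoly}(\sigma^pf,\sigma^qg)$ with $f,g\in G$, where $p,q$ have disjoint supports and the two leading monomials are not coprime. By [LS, Prop. 4.7] and the product criterion, $G$ is a Gröbner Σ-basis if and only if all of them have Gröbner representations over $\Sigma G$.

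For a finite Gröbner Σ-basis, let $w(G)$ be the least $N$ such that these representations exist over $\Sigma_NG$. An a priori bound on $w(G)$ is a finite criterion: it confines the test to a polynomial ring in finitely many variables, known in advance.

### Previous results

**Finite Σ-criterion** (La Scala [LS, Prop. 6.14]). *If $\prec$ is order-compatible and $G$ has order $d$, then $w(G)\le 2d$.*

La Scala also gives a version for orderings compatible with a weight function. Gerdt and La Scala [GL, Prop. 4.8] extend the criterion to nonconstant coefficients, still assuming order-compatibility. This excludes the elimination ("index") orderings used in [LS] for finite difference schemes. The finiteness criteria of Chen and Gao [CG] for binomial ideals also assume compatibility.

For other orderings, the equivariant Buchberger test terminates by well-foundedness [BD, LS]; see also [HKL]. These works give no bound on the shifts it needs, and I know of no earlier upper or lower bound on $w(G)$ in that generality.

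### New results

The fast-growing functions are defined by
$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{\,x+1}(x),\qquad F_\lambda(x)=F_{\lambda[x]}(x).$$
Superscripts denote iteration. For limit ordinals we use $(\gamma+\omega^{\beta+1})[x]=\gamma+\omega^\beta(x+1)$ and $(\gamma+\omega^\lambda)[x]=\gamma+\omega^{\lambda[x]}$. Each $F_\alpha$ is strictly increasing, and $F_\omega$ is a version of Ackermann's function.

**Theorem 1 (all orderings).** *Let $\prec$ be any Σ-ordering, let $G$ be finite of size at most $s$, where $s\ge1$, and put*
$$N=F_{\omega^r\cdot n}(9nrs).$$
*Then $G$ is a Gröbner Σ-basis if and only if its critical S-polynomials have Gröbner representations over $\Sigma_NG$. In that case every element of $(\Sigma G)$ of size at most $2s$ has such a representation.*

The main work of the paper is to show that this bound is optimal, up to a constant factor in the coefficient $n$ and a polynomial change of the argument.

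**Theorem 2 (optimality).** *Let $\operatorname{char}K=0$. For each $r\ge1$ there is a constant $C_r$ with the following property. For all $m\ge1$ and $n\ge C_rm$, there is one Σ-ordering in $n$ unknowns that admits finite Gröbner Σ-bases $G_t$, $t\ge1$, of size at most $(m+1)(3rt+1)^r$, with*
$$w(G_t)\ge F_{\omega^r\cdot m}(t).$$

In particular, no primitive recursive bound exists even for one shift, a fixed ring and a fixed ordering. Weak hypotheses on the ordering nevertheless give much smaller bounds, independent of degrees.

**Theorem 3 (degree-free bounds).** *Let $G$ be a finite Gröbner Σ-basis of order at most $d$, where $d\ge1$.*

*(a) Suppose $X$ is partitioned into $\ell$ blocks, and $\prec$ is order-compatible on the difference polynomial ring of each block. Then $w(G)\le(\ell+1)d$. This bound is attained for all $\ell,d,r\ge1$.*

*(b) Suppose $x(0)^k\prec x(p)$ for all $x\in X$, $k\ge1$ and $p\ne0$, as holds for every lexicographic Σ-ordering. Then $w(G)\le F_{r+3}(7nrd)$.*

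Part (a) assumes nothing about comparisons between blocks. The case $\ell=1$ is La Scala's bound, and $\ell=n$ covers the index orderings in his experiments. I do not claim that (b) is optimal. The upper bounds use only the monomials of $G$, so they also hold for the nonconstant coefficients of [GL].

Finally, no other form of test can avoid the growth in Theorem 2. Let $\mathscr F_{<\alpha}$ consist of the functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. Following [S2], $\mathbf F_\alpha$ is the class of problems decidable in time $F_\alpha\circ f$ for some $f\in\mathscr F_{<\alpha}$. Completeness refers to many-one reductions in $\mathscr F_{<\alpha}$.

**Theorem 4 (complexity).** *Let $K=\mathbb Q$. The input is a finite set $G$ with marked leading monomials, promised to come from some Σ-ordering. For fixed $r$, the following problems are $\mathbf F_{\omega^{r+1}}$-complete:*

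1. *deciding whether $G$ is a Gröbner Σ-basis;*
2. *deciding whether a given $f$ lies in $(\Sigma G)$, when $G$ is a Gröbner Σ-basis.*

*If $r$ is part of the input, both are $\mathbf F_{\omega^\omega}$-complete.*

### Methods and credit

Theorem 1 uses the standard method of controlled bad sequences [FFSS, SS]. Lemma 5 is a version, with explicit constants, of Rosa-Velardo's bound for multisets [RV]. Simulating fast-growing recursions is also standard for lower bounds, as in [RV]. Encodings of words and machines by monomials appear in [MM, LL, GhL].

The new difficulty in Theorem 2 is that the simulation must meet three requirements at once. Its rules must be local and shift-invariant. They must all decrease a single monomial ordering. They must also form a Gröbner basis, so reduction must be confluent even on monomials that encode nothing.

## 2. Reduction chains and Theorem 3(a)

If $G$ contains a nonzero constant, every polynomial has a Gröbner representation over $G$. We exclude this case.

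Suppose $G$ has order at most $d$ and size at most $s$. A critical pair shares a variable $x(p+a)=x(q+b)$ with $|a|,|b|\le d$. Since $p,q$ have disjoint supports, $p\le b$ and $q\le a$ coordinatewise. Hence critical S-polynomials have order at most $2d$ and size at most $2s$.

For monomials, write $v\to v'$ if
$$v=u\cdot\sigma^p\operatorname{lm}g,\qquad v'=u\cdot\sigma^pv'',$$
where $v''$ is a nonleading monomial of some $g\in G$. Then $v'\prec v$ and $|p|\le\operatorname{ord}v$, so the size increases by at most $s$.

If $G$ is a Gröbner Σ-basis and $f\in(\Sigma G)$, division gives a Gröbner representation of $f$. Each $\sigma^pg$ it uses has leading monomial dividing a monomial reachable by $\to$ from a monomial of $f$. **It therefore suffices to bound the orders of reachable monomials.**

For variables, write $y\lesssim z$ if $y\preceq z^k$ for some $k\ge1$. This relation is transitive. Suppose a step using $\sigma^pg$ introduces a variable $y$, and let $z$ be the largest variable of $\sigma^p\operatorname{lm}g$. Then $y\lesssim z$ and $\operatorname{ord}y\le|p|+d\le\operatorname{ord}z+d$.

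Thus every variable reachable from a critical S-polynomial ends a chain
$$z_0\gtrsim z_1\gtrsim\dots\gtrsim z_L,\qquad \operatorname{ord}z_0\le2d,\qquad \operatorname{ord}z_{i+1}\le\operatorname{ord}z_i+d. \tag{1}$$

**Proof of Theorem 3(a).** If $i<j$ and $z_i,z_j$ belong to the same block, compatibility gives $\operatorname{ord}z_j\le\operatorname{ord}z_i$. So the running maximum of the orders in (1) can increase only at the first visit to a block, and then by at most $d$. It is therefore at most $2d+(\ell-1)d$.

For sharpness, take the blocks $\{x_1\},\dots,\{x_{\ell-1}\},\{x_\ell,y,y'\}$. Rank variables first by block, then by order, then by $x_\ell<y<y'$, and finally lexicographically by shift. Use the associated lexicographic ordering. With $e=(d,0,\dots,0)$, let $G$ consist of
$$y(e),\qquad g=y(0)y'(e)-x_\ell(e),\qquad x_b(0)-x_{b-1}(e)\ \ (2\le b\le\ell),\qquad x_1(0).$$
Up to sign, the only nonzero critical S-polynomial is $x_\ell(2e)$. It reduces to $x_1((\ell+1)e)$ and then to zero, so $G$ is a Gröbner Σ-basis.

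Set $x_b((\ell+2-b)e)=1$ for $1\le b\le\ell$, and set all other variables to zero. At this point $x_\ell(2e)=1$, and the only nonvanishing elements of $\Sigma G$ are $\sigma^eg$ and $x_1((\ell+1)e)$. The first cannot occur in a Gröbner representation of $x_\ell(2e)$, because its leading monomial is too large. So the second must occur, and $w(G)=(\ell+1)d$. ∎

## 3. The general upper bound

### Facts about ordinal hierarchies

For a strictly increasing function $h$ with $h(x)>x$, the Hardy functions are
$$h^0(x)=x,\qquad h^{\alpha+1}(x)=h^\alpha(h(x)),\qquad h^\lambda(x)=h^{\lambda[x]}(x).$$
Let $\nu(\alpha)$ be the largest coefficient in the hereditary Cantor normal form of $\alpha<\varepsilon_0$. We use the following standard facts [S1, §3; S2].

- **(H1)** Each $h^\alpha$ is monotone and satisfies $h^\alpha(x)\ge x$. Also $h^{\omega^\beta k}=(h^{\omega^\beta})^k$. Hence the functions $h^{\omega^\beta}$ satisfy the recursion defining $F_\beta$, with $h$ in place of $F_0$.
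- **(H2)** If $\beta<\alpha$ and $\nu(\alpha),\nu(\beta)\le x$, then $h^\beta(h(x))\le h^\alpha(x)$.

Applying these to the successor function and to $\omega^\beta<\omega^\alpha$ gives:

- **(H3)** If $\beta<\alpha$ and $\nu(\alpha),\nu(\beta)\le x$, then $F_\beta(x)\le F_\alpha(x)$.

For the rest of this section let $h(x)=F_2(x)=2^{x+1}(x+1)-1$. Then $h^{\omega^k}=F_{k+2}$ for finite $k$. Moreover,
$$h^{\omega^\beta}(x)+2\le F_\beta(x+2)\qquad\text{if }\omega\le\beta<\omega^\omega\text{ and }\nu(\beta)\le x+1. \tag{2}$$
To see this, induct on $\beta$. For $\beta=\omega$ the inequality reads $F_{x+3}(x)+2\le F_{x+3}(x+2)$, which holds by strict monotonicity. The successor step follows by iteration. For a limit $\beta>\omega$, we have $\beta[x]\ge\omega$ and $\nu(\beta[x])\le x+1$, so the induction hypothesis and (H3) apply.

### A length bound

Let $M_k$ be the set of finite multisets of points of $\mathbb N^k$. Put $a\le b$ if some injection sends each point of $a$ to a coordinatewise greater or equal point of $b$. In particular $M_0=\mathbb N$.

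A *shape* is a finite product $S=\prod_iM_{k_i}$ with all $k_i\le r$. A *space* $A$ is a finite disjoint union of shapes, in which elements of different shapes are incomparable. Using natural sums of ordinals, define
$$\beta(S)=\bigoplus_i\omega^{k_i},\qquad o(A)=\bigoplus_{S}\omega^{\beta(S)}.$$
Let $\|A\|$ be the maximum of the number of shapes and the numbers of their factors. Then $\nu(o(A))\le\max(\|A\|,r)$.

The *norm* of an element is the largest cardinality or coordinate occurring in it. A sequence is *bad* if $a_i\not\le a_j$ whenever $i<j$.

**Lemma 5.** *Suppose $\|A\|\le nr$, and let $a_0,\dots,a_L$ be a bad sequence in $A$ in which $a_i$ has norm at most $(i+2)s$. Then $(L+2)s\le h^{o(A)}(7nrs)$.*

*Proof.* First let $A$ be any space, and let $a\in A$ have norm at most $t$, where $t\ge1$. We construct a space $A'$ and a map $\phi:\{b\in A:a\not\le b\}\to A'$ such that $\phi$ does not increase norms and
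$$\phi(b)\le\phi(b')\Rightarrow b\le b',\qquad o(A')<o(A),\qquad \|A'\|\le\|A\|(t+1)+2rt.$$

Leave unchanged all shapes except the shape $S$ containing $a$. If $b\in S$ and $a\not\le b$, choose a factor $M_k$ in which the comparison fails. Call a point *deep* if all its coordinates are at least $t$. In the chosen factor, $b$ has $e<t$ deep points, since otherwise the required injection would exist.

For each choice of factor and of $e$, form a new shape by replacing that factor with:

- $ke$ copies of $M_0$, recording the coordinates of the deep points in some order;
- $kt$ copies of $M_{k-1}$, indexed by the pairs $(i,c)$ with $1\le i\le k$ and $0\le c<t$.

Copy $(i,c)$ records the points whose first coordinate smaller than $t$ is the $i$th and equals $c$, with that coordinate deleted. If $k=0$, the factor simply disappears. Every new shape $S'$ has $\beta(S')<\beta(S)$, and the stated properties follow.

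Apply this construction to the first term of the bad sequence, map the remaining terms by $\phi$, and repeat. We obtain spaces $A=A_0,\dots,A_{L+1}$ with strictly decreasing ordinals $\alpha_i=o(A_i)$.

Put $x_1=7nrs$ and $x_{i+1}=h(x_i)$. We have $\|A_1\|\le nr(2s+1)+4rs\le x_1$, and $x(x+1)+x^2\le h(x)$ for all $x$. By induction, $\|A_i\|\le x_i$ and $(i+2)s\le x_i$ for $i\ge1$. Now (H2) gives
$$h^{\alpha_{i+1}}(x_{i+2})\le h^{\alpha_i}(x_{i+1})\qquad(0\le i\le L).$$
Hence $(L+2)s\le x_{L+2}\le h^{\alpha_0}(x_1)$. ∎

**Proof of Theorem 1.** The "if" direction is the Σ-criterion. For the other assertions, identify monomials with elements of $A=M_r^{\,n}$. Then $v\le v'$ implies $v\preceq v'$, so every chain $v_0\to\dots\to v_L$ is bad.

If $v_0$ has size at most $2s$, then $v_i$ has size, and hence norm, at most $(i+2)s$. Since $o(A)=\omega^{\omega^rn}$, Lemma 5 and (2) give
$$\operatorname{size}(v_L)\le(L+2)s\le F_{\omega^rn}(7nrs+2)\le N. \tag{3}$$
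By Section 2, this proves the theorem. ∎

**Proof of Theorem 3(b).** Delete loops from (1), so that its variables are distinct. By hypothesis, no later variable is a shift of an earlier one. The chain is therefore bad in the disjoint union $A$ of $n$ copies of $M_0^{\,r}=\mathbb N^r$, for which $o(A)=\omega^rn$. Lemma 5 with $s=d$ gives
$$\operatorname{ord}z_L\le(L+2)d\le F_{r+2}^{\,n}(7nrd)\le F_{r+3}(7nrd).\qquad∎$$

## 4. A game with very long plays

Fix $r,m\ge1$. We construct a one-player game whose moves are local, shift-invariant, and strictly decreasing for an additive value. Section 5 turns it into a Gröbner Σ-basis.

### Sites

A *site* is a point $p=(p_0,\dots,p_r)$ of $\Omega=\{0,\dots,m\}\times\mathbb N^r$. Its *layer* is $p_0$, its *row* is $a=(p_0,\dots,p_{r-1})$, and its *column* is $q=p_r$. Put $|p|=p_1+\dots+p_r$. Shifts act on the last $r$ coordinates. The unit vectors are $e_0,\dots,e_r$.

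The *parent* of $p\ne0$ is $p-e_j$, where $j$ is the last index with $p_j>0$. This makes $T_N=\{p\in\Omega:|p|\le N\}$ a tree rooted at $0$. It has the following properties.

- A vertex reached from its parent in direction $e_j$ has children only in directions $e_i$ with $i\ge j$.
- The vertices of $T_{N+1}\setminus T_N$ are leaves of $T_{N+1}$.
- If two vertices agree in coordinates $0,\dots,j-1$, these coordinates are constant on the path joining them.

### Coins and values

Order $(\mathbb Z\cup\{\pm\infty\})^{r+3}$ lexicographically, and let $\Gamma$ be the free abelian group on this set. Basis elements are written in square brackets. An element of $\Gamma$ is positive if its largest basis element has positive coefficient.

A shift $\tau\in\mathbb N^r$ acts on the basis by adding $(0,0,\tau_1,\dots,\tau_r,-\tau_r)$, with infinite entries fixed. This is an order-preserving automorphism of $\Gamma$.

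There are finitely many kinds of coins. Their values at $p=(a,q)$ are as follows.

| Coin | Value |
|---|---|
| fuel | $[0,\infty,\dots,\infty]$ |
| $\mathsf g_j$, $0\le j\le r+1$ | $[1,p_0,\dots,p_{j-1},\infty,\dots,\infty]$ |
| timer | $[2,-\infty,\dots,-\infty,q,\infty]$ |
| ticket | $[2,a,-\infty,-\infty]$ |
| free particle | $[2,a,-\infty,\infty]$ |
| bound particle | $[2,a,-\infty,\infty]-[2,a,-\infty,-q]$ |
| $\mathsf c_j$, $1\le j\le r+1$ | $[2,p_0,\dots,p_{j-1},\infty,\dots,\infty]$ |

All values are positive, commute with shifts, and do not decrease under shifts. Coins other than fuel and the $\mathsf g_j$ are called *treasure*. A *pile* contains at most $B=9r$ coins of each kind.

### Moves

A *position* consists of a finite tree of sites whose edges have directions $\pm e_j$, a pile at each vertex, and one vertex occupied by the player.

In a *move*, the player either follows a tree edge, or steps in a direction $e_j$ with $j\ge1$ to a site outside the tree. In the second case that site and edge are added to the tree. She then replaces the piles at the two ends of the edge by arbitrary piles of **strictly smaller total value**.

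A position is *standard at time* $t\ge1$ if its tree is $T_{3rt}$, the player is at the root, every vertex has $B$ fuel coins, and there are no coins $\mathsf g_j$. This tree contains all sites with $p_1,\dots,p_r\le3t$.

An *operation* consists of the following steps, respecting the bound on piles.

1. Optionally carry a treasure coin along a tree path on which its value is constant.
2. Change the treasure at the ends of one edge so that its total value strictly decreases.
3. Optionally carry a treasure coin as in step 1.

**Lemma 6.** *From a standard position at time $t$, the player can perform any operation and reach a standard position at time $t+1$.*

*Proof.* Performing the operation and returning to the root takes at most six tree paths, besides the edge crossing in step 2. On these paths she burns one fuel coin at each vertex she leaves, which makes each move legal. Every vertex retains some fuel.

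Any strict decrease in treasure exceeds any sum of values of the $\mathsf g_j$. So in step 2 she can also create $3r$ coins $\mathsf g_0$. Their value is independent of the site, and she brings them to the root.

It remains to show that one coin $\mathsf g_0$ lets her enlarge $T_N$ to $T_{N+1}$ and refill all fuel, provided every vertex has some fuel. She traverses $T_{N+1}$ depth first, taking children in order of increasing direction index and carrying one coin, initially $\mathsf g_0$.

*Descending from $p$ to $p+e_j$.* She holds some $\mathsf g_i$ with $i\le j$. She replaces it by $\mathsf g_j$ at $p+e_j$, which does not increase its value, and burns one fuel coin at $p$.

*Returning from $p+e_j$ to $p$.* She replaces the carried coin by $\mathsf g_{j+1}$ at $p$. This is a strict decrease, since for every $i$ the values satisfy
$$\mathsf g_i(p+e_j)\ge\mathsf g_{r+1}(p+e_j)>\mathsf g_{j+1}(p).$$
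The decrease exceeds any amount of fuel, so she fills both endpoints with $B$ fuel coins.

The order of traversal maintains the condition $i\le j$. The first descent from a vertex uses its remaining fuel, and each later descent follows a refill. No descent starts at a new vertex. On the last return she discards the carried coin, and every vertex is then full.

After $3r$ such traversals the position is standard at time $t+1$. ∎

Thus each operation advances time by one. For a row $a$, put
$$\rho(a)=\omega^ra_0+\omega^{r-1}a_1+\dots+\omega a_{r-1}.$$

**Lemma 7 (spending a ticket).** *Consider a standard position at time $t$ with a ticket in row $a$, where $a_1,\dots,a_{r-1}\le t$. Suppose all other treasure consists of particles, none of them in a row lexicographically below $a$. Then a sequence of operations removes the ticket, leaves the other treasure as it was, and ends at a time at least*
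$$\max\bigl(2t+1,\ F_{\rho(a)}(t)\bigr).$$

*Proof.* We use lexicographic induction on $a$. The coins we create never number more than two of one kind at a site, and we create particles only in rows below $a$. So the bound on piles is respected.

If $a=0$, carry the ticket to column $t$ and exchange it for a timer. Move the timer one column left $t$ times, and then discard it. Each of these $t+2$ operations strictly decreases the value. The final time is $2t+2$, as required.

Now let $a\ne0$. Let $j$ be the last index with $a_j>0$, and put
$$a'=(a_0,\dots,a_{j-1},a_j-1,t,\dots,t).$$
Repeatedly taking fundamental sequences at $t$ gives
$$F_{\rho(a)}(t)=F_{\rho(a')+t+1}(t). \tag{4}$$

Perform the following operations, each of which strictly decreases the value.

- Carry the ticket to $(a,0)$ and exchange it for $\mathsf c_{j+1}$ at the parent of this site.
- Carry $\mathsf c_{j+1}$ to $(a',t+2)$ and exchange it for $\mathsf c_{r+1}$.
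- Move $\mathsf c_{r+1}$ one column left $t+1$ times, each time leaving a free particle at the vacated site.
- Exchange $\mathsf c_{r+1}$, now in column 1, for a bound particle.

The time now exceeds $2t+1$. Row $a'$ contains $t+1$ free particles and one bound particle. Until the end of the proof, all particles mentioned are in row $a'$.

**Claim.** *Let $i\ge0$. Suppose the time is $\tau\ge t$, all treasure consists of particles, and none lies below row $a'$. Suppose that there are at least $i$ free particles, that no column holds two particles of the same kind, and that the rightmost bound particle is in column $q$, where $1\le q\le\tau$. Then this particle can be moved to column $q-1$, with all other treasure restored, ending at a time at least $F_{\rho(a')+i}(\tau)$.*

Let $Z$ and $\kappa$ be the values of a free particle and a ticket in row $a'$, and put $\varepsilon_q=[2,a',-\infty,-q]$. A bound particle in column $q$ has value $Z-\varepsilon_q$, and
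$$\varepsilon_0\gg\varepsilon_1\gg\varepsilon_2\gg\dots\gg\kappa,$$
where $\gg$ means larger than every multiple. We prove the claim by induction on $i$.

For $i=0$, move the particle left and create a ticket. The value drops by $\varepsilon_{q-1}-\varepsilon_q-\kappa>0$. Spend the ticket, using the induction hypothesis for the row $a'<a$.

To pass from $i$ to $i+1$, carry a free particle to column $q+\tau+1\le3\tau$. Exchange it there for a bound particle and a ticket. The value drops by $\varepsilon_{q+\tau+1}-\kappa>0$. Spend the ticket, so that the time becomes at least $2\tau+1\ge q+\tau+1$.

The claim for $i$ now applies to the new bound particle. Apply it $\tau+1$ times, bringing that particle to column $q$. By monotonicity, the time is then at least
$$F_{\rho(a')+i}^{\,\tau+1}(\tau)=F_{\rho(a')+i+1}(\tau).$$
Exchange the two bound particles in column $q$ for a bound particle in column $q-1$ and a free particle. The value drops by
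$$2(Z-\varepsilon_q)-(2Z-\varepsilon_{q-1})=\varepsilon_{q-1}-2\varepsilon_q>0.$$
Carry the free particle back to the site from which one was taken. This proves the claim.

Finally, apply the claim with $i=t+1$ and $q=1$, and then discard the particles of row $a'$ one by one. By (4), the time is at least $F_{\rho(a)}(t)$. ∎

Start from the standard position at time $t$ whose only treasure is a ticket at $(m,0,\dots,0)$. Lemma 7 gives a play reaching time at least $F_{\omega^rm}(t)$. We call it the *long play*.

## 5. From the game to a Gröbner Σ-basis

### Unknowns and ordering

A *symbol* $\xi$ consists of a layer, a pile, a set $D(\xi)\subseteq\{\pm e_0,\dots,\pm e_r\}$, a direction $e$, and a flag, *active* or *passive*. We require $e\in D(\xi)$ for passive symbols and $e\in D(\xi)\cup\{e_1,\dots,e_r\}$ for active ones.

Let $X$ consist of all symbols and two more unknowns $y,y'$. Then $|X|\le C_rm$ for a constant $C_r$. Unused unknowns may be added to reach any larger $n$.

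If the site $p$ lies in the layer of $\xi$, write $\xi\langle p\rangle$ for the variable $\xi(p_1,\dots,p_r)$, and say that it is *at* $p$. Its value is the value of its pile at $p$. All other variables have value zero, and values extend additively to monomials.

Compare monomials first by total degree in the shifts of $y,y'$, then by value, and finally by any fixed Σ-ordering. This total order is multiplicative and preserved by shifts. It satisfies $1\prec z\preceq\sigma^\tau z$ for every variable $z$. Hence it extends the embedding order on $M_r^{\,n}$, which is a well-quasi-order by Higman's lemma. So it is a Σ-ordering.

### The basis

A *collision* is a product of two variables, possibly equal, at the same site. Let $\mathcal C$ be the set of collisions.

Let $\xi\langle p\rangle$ be active with direction $e$, where $p+e\in\Omega$. We define *heads* as follows.

- If $e\in D(\xi)$, then $\xi\langle p\rangle\,\xi'\langle p+e\rangle$ is a head for each passive variable $\xi'\langle p+e\rangle$ with direction $-e$. Put $D'=D(\xi')$.
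- If $e\notin D(\xi)$, then $\xi\langle p\rangle$ is a head. Put $D'=\{-e\}$.

The *rule* with head $H$ is the polynomial
$$H-\sum\eta\langle p\rangle\,\eta'\langle p+e\rangle. \tag{5}$$
The sum runs over **all** such products of value smaller than that of $H$ in which:

- $\eta$ is passive, has direction $e$, and has $D(\eta)=D(\xi)\cup\{e\}$;
- $\eta'$ is active and has $D(\eta')=D'$.

The sum may be empty. In all cases $H$ is the leading monomial.

Collisions and rules are exactly the shifts of a finite set $G_0$ of order 1 and degree 2. It consists of the collisions at sites with $|p|=0$ and the rules with $\min(|p|,|p+e|)=0$. The rule (5) is a shift of degree $\min(|p|,|p+e|)$ of an element of $G_0$.

**Lemma 8.** *For every set $R$ of rules, $\mathcal C\cup R$ is a Gröbner basis. In particular, $G_0$ is a Gröbner Σ-basis.*

*Proof.* We apply Buchberger's criterion, which holds in infinitely many variables [LS, Prop. 4.5]. Pairs of monomials, and pairs with coprime leading monomials, need no check.

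Suppose two distinct heads share a variable. A head of degree one divides no other head, so both have degree two. The site and direction of the shared variable determine the site of the other factor. So the least common multiple of the heads is divisible by a collision. The same is trivially true for a head and a collision.

Replacing a head by a monomial from the sum in (5) never lowers the number of factors at any site. Hence in both cases every monomial of the S-polynomial is divisible by a collision. This gives a Gröbner representation. ∎

A *configuration* is a position together with an announced direction, which is either along a tree edge at the player's vertex or one of $e_1,\dots,e_r$. We identify it with a monomial having one variable at each vertex. That variable records the pile and the directions of the incident tree edges. The player's variable is active and has the announced direction. Every other variable is passive and points along the tree toward the player.

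A configuration is divisible by no collision and by exactly one head, so we may speak of *its rule*. Suppose the announced direction leads to an existing vertex by a nonedge. Then applying the rule produces only multiples of collisions. In every other case, it produces the sum of all configurations obtainable by one move in the announced direction.

**Lemma 9.** *Let $\operatorname{char}K=0$, let $R$ be a set of rules, and let $u$ be a configuration. Then $u\in(\mathcal C\cup R)$ if and only if every configuration reachable from $u$, including $u$, has its rule in $R$.*

*Proof.* Call a configuration *stuck* if its rule is not in $R$. A stuck configuration is irreducible modulo $\mathcal C\cup R$. Every other configuration is congruent to the sum of its successors, which are smaller.

By well-founded induction, $u$ is congruent to a sum of stuck configurations with positive integer coefficients. This sum is nonempty exactly when a stuck configuration is reachable. By Lemma 8 it is the normal form of $u$. In characteristic zero, it vanishes only if it is empty. ∎

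**Proof of Theorem 2.** Put $F=F_{\omega^rm}(t)$. Let $u_t$ be the initial configuration of the long play, announcing its first move. Its size is at most $(m+1)(3rt+1)^r$. Lemma 9, applied to all rules, gives $u_t\in(\Sigma G_0)$.

The long play visits a site with $|p|\ge3rF$. It therefore uses a rule of shift degree at least $3rF-1\ge F$. Applying Lemma 9 to the rules in $\Sigma_NG_0$ gives
$$u_t\notin(\Sigma_NG_0)\qquad\text{for }N<F. \tag{6}$$

Now put
$$G_t=G_0\cup\{\,y(0)y'(0)-u_t,\ \ y(0)^2\,\}.$$
Up to sign, the only new nonzero critical S-polynomial is $y(0)u_t$. It lies in $(\Sigma G_0)$, so it has a Gröbner representation by Lemma 8. Hence $G_t$ is a Gröbner Σ-basis.

A Gröbner representation of $y(0)u_t$ cannot use any shift of the two new generators, because their leading monomials have degree two in $y,y'$. A representation over $\Sigma_NG_t$ therefore implies $y(0)u_t\in(\Sigma_NG_0)$. Setting $y(0)=1$ and using (6), we obtain $N\ge F$. ∎

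## 6. Proof of Theorem 4

**Upper bounds.** Let $s$ bound the size of the input polynomials, and let $N$ be as in Theorem 1. Reduce a polynomial by recursively rewriting each reducible monomial with one applicable shift of $G$. This uses only the marking.

By (3), the depth of the recursion and the sizes of all monomials are at most $N$. The running time is thus elementary in $N$ and the input length. The set $G$ is a Gröbner Σ-basis exactly when all critical S-polynomials reduce to zero. In that case, $f\in(\Sigma G)$ exactly when $f$ reduces to zero.

By (H3), $N\le F_{\omega^{r+1}}(9nrs)$ and $N\le F_{\omega^\omega}(9nrs)$. The classes $\mathbf F_\alpha$ with $\alpha\ge3$ are unchanged by an elementary overhead in running time [S2, §4]. This proves the upper bounds.

**Hardness.** The following problem is $\mathbf F_\alpha$-hard [S2, §2]: given an input of length $t\ge1$ and a deterministic Turing machine that halts on it within $F_\alpha(t)$ steps, decide whether the machine accepts. We may assume that the machine has a single one-sided tape and that every transition moves its head.

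For $\alpha=\omega^{r+1}$, take $m=t+1$. For $\alpha=\omega^\omega$, take $r=t+1$ and $m=1$. In both cases $F:=F_{\omega^rm}(t)=F_\alpha(t)$.

Add a label of value zero to each symbol. A label is either "none" or a tape letter, possibly accompanied by a machine state. In $u_t$, the sites $(0,\dots,0,q)$ hold the initial configuration of the machine, and all other sites are labelled "none". The rules update labels as follows.

- A new vertex attached to a tape cell in direction $e_r$ becomes a blank tape cell. Other new vertices are labelled "none".
- Suppose the player crosses an existing edge between two tape cells, exactly one of which holds a state, and the machine's next transition crosses this edge. Then that transition is performed.
- All other labels are unchanged.

Lemmas 8 and 9 remain valid with the same proofs. Delete from $G_0$ the rules whose active head symbol holds the accepting state. By Lemma 8, the resulting set $G_0'$ is a Gröbner Σ-basis.

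Every play simulates an initial part of the machine's computation. Each traversal in Lemma 6 advances the machine by at least one step until it halts, and visits every tape cell. Since $F\ge2t+1$, the long play contains at least $3(F-t)\ge F+1$ traversals. So a configuration with a deleted rule is reachable exactly when the machine accepts. By Lemma 9,
$$u_t\in(\Sigma G_0')\iff\text{the machine rejects}.$$

As in the proof of Theorem 2, this is also equivalent to $G_0'\cup\{y(0)y'(0)-u_t,\ y(0)^2\}$ being a Gröbner Σ-basis. Both reductions take elementary time, and $\mathbf F_\alpha$ is closed under complement. ∎
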